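\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp Hardy constants on discrete groups]
{Sharp Hardy constants on the discrete Heisenberg group
and on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
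\subjclass[2020]{39A12, 26D15, 22E25, 47B39}
\keywords{Discrete Hardy inequality, Heisenberg group, polynomial growth,
sharp constant, optimal Hardy weight}

\begin{document}

\begin{abstract}
We prove that the Hardy inequality of Garofalo and Lanconelli holds on the
standard Cayley graph of the three-dimensional integer Heisenberg group, for
functions vanishing at the identity, with the same weight and the same sharp
constant as in the continuum. The corresponding statement is false for
Heisenberg groups of dimension at least seven. We show that such a failure is
always confined to a finite set: every Cayley graph of polynomial growth of
degree $Q\ge3$ has an optimal Hardy weight that exceeds the continuum weight,
taken with its sharp constant $(Q-2)^2/4$, at all but finitely many vertices.
The first result follows from an explicit rational edge field, and the last
from a strict supersolution on the limiting Carnot group.
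\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the best constant in the Hardy inequality on a finitely
generated group. Let $\Gamma$ be a group with identity $o$, and let $S$ be a
finite symmetric generating set with $o\notin S$. Write $x\sim y$ if
$y\in xS$. For $u:\Gamma\to\C$, put
\begin{equation}\label{eq:energy}
 \E(u)=\frac12\sum_{x\in\Gamma}\sum_{y\sim x}|u(y)-u(x)|^2,
 \qquad
 \Delta u(x)=\sum_{y\sim x}\bigl(u(y)-u(x)\bigr).
\end{equation}
We denote the finitely supported functions by $C_c(\Gamma)$.

Our principal example lies in the Heisenberg group $\C^n\times\R$, with product
\[
 (z,\tau)(z',\tau')
 =\Bigl(z+z',\ \tau+\tau'+2\im\sum_{j=1}^n\bar z_jz_j'\Bigr).
\]
Let $\Gamma_n$ be the subgroup generated by the set $S$ of the $4n$ elements
$(\varepsilon e_j,0)$, where $1\le j\le n$ and $\varepsilon^4=1$. Thus
\begin{equation}\label{eq:lattice}
 \Gamma_n=\Bigl\{(z,\tau):z\in\Z[i]^n,\
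 \tau\in2\sum_j\re z_j\im z_j+4\Z\Bigr\}.
\end{equation}
Set
\begin{equation}\label{eq:koranyi}
 N=(|z|^4+\tau^2)^{1/4},\qquad
 \psi=\frac{|z|^2}{|z|^4+\tau^2},\qquad
 \HH(u)=\sum_{x}\psi(x)|u(x)|^2,
\end{equation}
with $\psi(o)=0$, and define
\[
 \Lambda_n=\inf\left\{\frac{\E(u)}{\HH(u)}:
 u\in C_c(\Gamma_n),\ u(o)=0,\ \HH(u)>0\right\}.
\]
On the continuous group, Garofalo and Lanconelli \cite{GL} proved that
$\int|\nabla f|^2\ge n^2\int\psi|f|^2$, where $\nabla$ is the horizontal
gradient. More generally, on a Carnot group of homogeneous dimension $Q\ge3$
whose sub-Laplacian has a fundamental solution proportional to $N^{2-Q}$,
\begin{equation}\label{eq:continuum}
 \int|\nabla f|^2\ge\frac{(Q-2)^2}{4}\int\psi\,|f|^2,
 \qquad \psi=\frac{|\nabla N|^2}{N^2},
\end{equation}
and the constant is sharp \cite{DAmbrosio,GK}. Every group of polynomial growth
has a Carnot group as its scaling limit \cite{Gromov,Pansu}. The problem is to
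decide whether \eqref{eq:continuum} survives on the discrete group with no loss
in the weight or the constant.

On $\Z^d$, where $\psi=|x|^{-2}$, inequalities with nonsharp constants were
obtained by Rozenblum and Solomyak \cite{RS} and by Kapitanski and Laptev
\cite{KL}. The question of the constant was answered recently by Alpay
\cite{Alpay3,AlpayLow} and Lizama \cite{Lizama}: for functions vanishing at the
origin, the continuum value is valid exactly when $3\le d\le8$.

A second line of work allows the weight to change. Keller, Pinchover and
Pogorzelski \cite{KPP} constructed an optimal Hardy weight on $\Z^d$ of the
form
\[
 \frac{(d-2)^2}{4|x|^2}+O(|x|^{-3}).
\]
Keller and Lemm \cite{KellerLemm} studied variable coefficients, and Hake,
Keller and Pogorzelski \cite{HKPwalks} treated general symmetric random walks
on $\Z^d$. The closest work in the nonabelian setting is Hake's thesis
\cite{Hake} on optimal Hardy inequalities for lattices in stratified groups.
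We know it through \cite[Section~4]{HKPsuper}, where it is cited for the use of
continuum solutions in the supersolution construction, which leads to weights
that may take negative values. We claim no priority for the leading asymptotics
of optimal weights on such lattices. An asymptotic formula does not, however,
give \eqref{eq:continuum} even near infinity, because its error has no definite
sign. In the nonabelian case the error need not even be small relative to
$\psi$, which vanishes on the center of the Heisenberg group.

Our first result is
\begin{equation}\label{eq:intro-main}
 \Lambda_1=1.
\end{equation}
To our knowledge, this is the first exact value of such a constant on a
nonabelian nilpotent group. We also show that $\Lambda_n<n^2$ for $n\ge3$. We do
not determine $\Lambda_2$. Our second result solves the problem near infinity
in full generality. For every group of polynomial growth of degree $Q\ge3$ and
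every $S$, there is a finite set $F$ such that
\begin{equation}\label{eq:intro-general}
 \E(u)\ge\frac{(Q-2)^2}{4}\sum_{x\notin F}\psi(x)|u(x)|^2,
 \qquad u\in C_c(\Gamma),
\end{equation}
and the constant is sharp. The group need not be nilpotent or torsion-free, the
associated Lie group need not be stratified, and the generators need not be
horizontal.

The proof of \eqref{eq:intro-main} assigns reciprocal factors to the two
orientations of each edge. This form of the Schur test is familiar from the
theory of expanders \cite{GG,JM}. It was applied to lattice Hardy inequalities,
together with the pairing of opposite neighbors, in \cite{Alpay3}, and factors
given by quotients of quadratic forms were used in \cite{AlpayLow}. On
$\Gamma_1$ we take a factor that is a decreasing function of $N(y)/N(x)$.
Monotonicity removes the central variable, and what is left is a pair of
polynomial inequalities in one variable.

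For \eqref{eq:intro-general}, we perturb the formal ground state
$N^{-(Q-2)/2}$ by a term of faster decay, as in the classical supersolution
arguments of \cite{MMP}. A radial perturbation produces a gain proportional to
$\psi$, which is useless where $\psi$ vanishes. We therefore add a nonradial
potential that produces a gain in every direction. The resulting function is
transferred to the graph by harmonic realizations \cite{KS,Ishiwata} and
second-order correctors \cite{Alexopoulos}.

Section~\ref{sec:main} contains the statements and an outline of the proofs,
and Section~\ref{sec:edge} records the edge identity.
Sections~\ref{sec:exterior} and~\ref{sec:local} estimate the weight on
$\Gamma_1$, and Section~\ref{sec:higher} treats $\Gamma_n$.
Section~\ref{sec:general} constructs the supersolution on a general group,
Section~\ref{sec:sharp} proves its optimality, and
Section~\ref{sec:completion} assembles the results. Two polynomial inequalities
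are verified in Appendix~\ref{app:polynomials}.

\section{Main results}\label{sec:main}

\begin{theorem}[The Heisenberg group]\label{thm:main}
Every nonzero $u\in C_c(\Gamma_1)$ with $u(o)=0$ satisfies
\begin{equation}\label{eq:main}
 \E(u)>\sum_{(z,\tau)\ne o}\frac{|z|^2}{|z|^4+\tau^2}\,|u(z,\tau)|^2 .
\end{equation}
The constant $1$ cannot be increased. Thus $\Lambda_1=1$.
\end{theorem}

In terms of the integer matrices
$\left(\begin{smallmatrix}1&p&k\\0&1&q\\0&0&1\end{smallmatrix}\right)$
with their two elementary generators, $z=p+iq$ and $\tau=4k-2pq$.

\begin{theorem}[Higher Heisenberg groups]\label{thm:higher}
For $n\ge3$, we have $\Lambda_n<n^2$. On the other hand, for every $n\ge1$ and
every $u\in C_c(\Gamma_n)$,
\begin{equation}\label{eq:shifted}
 \E(u)\ge n^2\sum_{(z,\tau)\in\Gamma_n}
 \frac{|z|^2}{(|z|^2+n+16)^2+\tau^2}\,|u(z,\tau)|^2,
\end{equation}
and here the constant $n^2$ is sharp.
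\end{theorem}

\subsection{The continuum weight of a Cayley graph}\label{sec:setup}

Let $\Gamma$ have polynomial growth of degree $Q\ge3$. By Gromov's theorem
\cite{Gromov}, it has a torsion-free nilpotent subgroup $\Gamma_0$ of finite
index. By Malcev's theorem \cite[Chapter~II]{Raghunathan}, $\Gamma_0$ is a
cocompact lattice in a simply connected nilpotent Lie group $G$. We identify
$G$ with its Lie algebra $\g$ by the exponential map. Let $(\g_k)_{k\ge1}$ be
the lower central series, choose complements $\g_k=V_k\oplus\g_{k+1}$, and let
$\delta_r$ act on $V_k$ as multiplication by $r^k$. Then $Q=\sum_kk\dim V_k$
\cite{Bass}, and
\[
 g*g'=\lim_{r\to\infty}\delta_{1/r}(\delta_rg\cdot\delta_rg')
\]
makes $\g$ a Carnot group with first layer $V_1$ \cite{Pansu}. For $v\in\g$,
put $X_vf(g)=\frac{\mathrm d}{\mathrm dt}f(g*tv)|_{t=0}$.

Let $Y=\Gamma_0\backslash\Gamma$, and write $[x]=\Gamma_0x$. Suppose that
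$\Phi:\Gamma\to G$ satisfies $\Phi(\gamma x)=\gamma\Phi(x)$ for
$\gamma\in\Gamma_0$. Its increments
\[
 \xi([x],\sigma)=\Phi(x)^{-1}\Phi(x\sigma),\qquad \sigma\in S,
\]
depend only on $[x]$ and $\sigma$. Let $\xi_k$ be their components in $V_k$.
We fix a map $\Phi$ that is \emph{harmonic}, meaning that
\begin{equation}\label{eq:harmonic}
 \sum_{\sigma\in S}\xi_1(y,\sigma)=0,\qquad y\in Y.
\end{equation}
Such a map exists by Lemma~\ref{lem:harmonic}. Define
\begin{equation}\label{eq:sublaplacian}
 \LL=\frac1{2|Y|}\sum_{y,\sigma}X_{\xi_1(y,\sigma)}^2,
 \qquad
 |\nabla f|^2=\frac1{2|Y|}\sum_{y,\sigma}|X_{\xi_1(y,\sigma)}f|^2 .
\end{equation}
The same lemma shows that $\LL$ is a sub-Laplacian. Hence it is hypoelliptic,
and $-\LL$ has a fundamental solution $c_0N^{2-Q}$, where $c_0>0$, $N$ is
smooth and positive on $\g\setminus\{0\}$, and $N\circ\delta_r=rN$; see
\cite{Folland} and \cite[Chapter~5]{BLU}. Put $\psi=|\nabla N|^2/N^2$ and
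$N(0)=\psi(0)=0$. For $x\in\Gamma$ we abbreviate $N(\Phi(x))$ and
$\psi(\Phi(x))$ to $N(x)$ and $\psi(x)$, and we define $\HH$ as in
\eqref{eq:koranyi}. The results below hold for every choice of $\Gamma_0$,
$(V_k)$ and $\Phi$.

If $\Gamma=\Gamma_0$, the inclusion is harmonic. For the standard lattice
$\Z^d$ this gives $\psi=|x|^{-2}$. For $\Gamma_n$ it gives $Q=2n+2$ and the
functions in \eqref{eq:koranyi}.

A \emph{Hardy weight} is a function $w\ge0$ such that $\E(u)\ge\sum w|u|^2$ on
$C_c(\Gamma)$. Following \cite{KPP,HKPsuper}, we call it \emph{optimal} if no
other Hardy weight dominates it and the positive solution $h$ of
$-\Delta h=wh$, which is then unique up to a factor, satisfies
$\sum wh^2=\infty$.

\begin{theorem}[Groups of polynomial growth]\label{thm:general}
Let $\Gamma$ have polynomial growth of degree $Q\ge3$. Put $\alpha=(Q-2)/2$,
and let $0<\kappa<\min\{1,\alpha\}$. There are an optimal Hardy weight $w$, a
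finite set $F\subset\Gamma$, and constants $c,C>0$ such that
\begin{equation}\label{eq:two-sided}
 cN(x)^{-2-\kappa}\le w(x)-\alpha^2\psi(x)\le CN(x)^{-2-\kappa},
 \qquad x\notin F.
\end{equation}
In particular, \eqref{eq:intro-general} holds. With any larger constant,
\eqref{eq:intro-general} fails for every finite set $F$, even among functions
vanishing on $F$.
\end{theorem}

The sign in \eqref{eq:two-sided} decides the borderline case of the following
Kneser-type criterion.

\begin{corollary}\label{cor:kneser}
Let $q:\Gamma\to\R$ tend to zero at infinity. If $q\le\alpha^2\psi$ outside a
finite set, then $-\Delta-q$ has finitely many negative eigenvalues on
$\ell^2(\Gamma)$. If $q\ge\lambda\psi$ outside a finite set for some
$\lambda>\alpha^2$, then it has infinitely many.
\end{corollary}

\subsection{Main steps of the proofs}

For neighbors $x,y\in\Gamma_1\setminus\{o\}$, define
\begin{equation}\label{eq:field}
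 a_{xy}=A\!\left(\frac{N(y)^4}{N(x)^4}\right),
 \qquad
 A(t)=\frac{7t^2+9}{9t^2+7}=\frac79+\frac{32}{9(9t^2+7)}.
\end{equation}
The function $A$ is positive and strictly decreasing on $[0,\infty)$, and
$A(t)A(1/t)=1$. In particular, $a_{xy}a_{yx}=1$. The associated weight is
\begin{equation}\label{eq:W}
 W(x)=4-\sum_{y\sim x,\ y\ne o}a_{xy},\qquad x\ne o.
\end{equation}
Inequality \eqref{eq:main} follows from two pointwise estimates.

\begin{proposition}[Exterior estimate]\label{prop:exterior}
If $x\in\Gamma_1\setminus\{o\}$ and $\psi(x)\le1/8$, then $W(x)>\psi(x)$.
\end{proposition}

\begin{proposition}[Local estimate]\label{prop:local}
If $x\in\Gamma_1$ and $\psi(x)>1/8$, then $W(x)>\psi(x)$.
\end{proposition}

\begin{remark}
The ratios $N(x)/N(y)$ of the continuum ground state $N^{-1}$ cannot be used in
place of \eqref{eq:field}. At the point $(k,0)$, with $k$ a large integer, they
give the weight $k^{-2}-\frac{51}{4}k^{-4}+O(k^{-6})$, which is less than
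$\psi=k^{-2}$.
\end{remark}

Theorem~\ref{thm:general} also has two steps. We keep its notation.

\begin{proposition}[Supersolution]\label{prop:super}
There is a function $h:\Gamma\to(0,\infty)$ such that $N(x)^\alpha h(x)\to1$ at
infinity, and such that $w=-\Delta h/h$ is nonnegative and satisfies
\eqref{eq:two-sided} for some finite set $F$.
\end{proposition}

\begin{proposition}[Optimality]\label{prop:sharp}
The function $w$ in Proposition~\ref{prop:super} is an optimal Hardy weight.
Moreover, there are $u_L\in C_c(\Gamma)$, whose supports leave every finite set
as $L\to\infty$, such that $\E(u_L)/\HH(u_L)\to\alpha^2$.
\end{proposition}

\section{Edge decompositions}\label{sec:edge}

We use the following version of the identities in \cite{Alpay3,AlpayLow}.

\begin{lemma}\label{lem:edge}
Let $\Omega\subset\Gamma$. Suppose that $a_{xy}>0$ and $a_{xy}a_{yx}\ge1$ for
all neighbors $x,y\in\Omega$. If $u\in C_c(\Gamma)$ vanishes outside $\Omega$,
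then
\[
 \E(u)\ge\sum_{x\in\Omega}
 \Bigl(|S|-\sum_{y\sim x,\ y\in\Omega}a_{xy}\Bigr)|u(x)|^2 .
\]
\end{lemma}

\begin{proof}
Expand the squares in \eqref{eq:energy}. The difference of the two sides is the
sum, over the undirected edges $\{x,y\}$ contained in $\Omega$, of
\begin{equation}\label{eq:edge-term}
 a_{xy}|u(x)|^2+a_{yx}|u(y)|^2-2\re\bigl(u(x)\overline{u(y)}\bigr).
\end{equation}
Each such term is nonnegative by the arithmetic--geometric mean inequality.
\end{proof}

Take $\Omega=\Gamma$, $a_{xy}=h(y)/h(x)$ with $h>0$, and $u=h\eta$ with
$\eta\in C_c(\Gamma)$. Then \eqref{eq:edge-term} gives the ground-state
representation
\begin{equation}\label{eq:gsr}
 \E(h\eta)-\sum_x\frac{-\Delta h(x)}{h(x)}\,|h(x)\eta(x)|^2
 =\frac12\sum_x\sum_{y\sim x}h(x)h(y)|\eta(x)-\eta(y)|^2 .
\end{equation}

\section{Proof of the exterior estimate}\label{sec:exterior}

On $\Gamma_n$, put $\omega=|z|^2+i\tau$. Then $N^4=|\omega|^2$ and
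$\psi=\re(1/\omega)$. By the group law,
\begin{equation}\label{eq:step}
 \omega\bigl(x\cdot(\varepsilon e_j,0)\bigr)=\omega(x)+1+2\bar z_j\varepsilon,
 \qquad x=(z,\tau).
\end{equation}
For $n=1$, the four neighbors of a point therefore correspond to the vertices
of a square in the $\omega$-plane. The next lemma treats the least favorable
position of its center.

\begin{lemma}[Four-point inequality]\label{lem:four}
For $0<s\le1/8$ and $\theta\in\R$,
\[
 \sum_{\varepsilon^4=1}
 A\bigl(|1+s+2\sqrt s\,e^{i\theta}\varepsilon|^2\bigr)<4-s .
\]
\end{lemma}

\begin{proof}
The four arguments of $A$ are $M\pm p_1$ and $M\pm p_2$, where
\[
 M=1+6s+s^2,\qquad p_1+ip_2=4\sqrt s\,(1+s)e^{i\theta}.
\]
By the second expression for $A$ in \eqref{eq:field}, the claim is
\begin{equation}\label{eq:Sigma}
 \Sigma:=\sum_{j=1}^2\sum_{\pm}\frac1{9(M\pm p_j)^2+7}<\frac{8-9s}{32}.
\end{equation}
Opposite vertices combine according to
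\[
 \sum_\pm\frac1{9(M\pm p)^2+7}
 =\frac{2(9M^2+7+9p^2)}{(9M^2-7-9p^2)^2+252M^2}.
\]
Put $B=72s(1+s)^2$ and $v=B\cos2\theta$, so that $9p_1^2=B+v$ and $9p_2^2=B-v$.
Set
\begin{equation}\label{eq:PEKD}
 \begin{gathered}
 P=9M^2+7+B,\qquad E=9M^2-7-B,\\
 K=252M^2,\qquad D=E^2+K.
 \end{gathered}
\end{equation}
Then
\[
 \Sigma=\frac{2(P+v)}{(E-v)^2+K}+\frac{2(P-v)}{(E+v)^2+K}
 =\frac{4\bigl(PD+(P+2E)v^2\bigr)}{D^2+2(K-E^2)v^2+v^4}.
\]
The last denominator is the product of the preceding two, so it is positive.
Consequently, \eqref{eq:Sigma} is equivalent to
\begin{align*}
 &D\bigl[(8-9s)D-128P\bigr]\\
 &\qquad+2v^2\bigl[(8-9s)(K-E^2)-64(P+2E)\bigr]+(8-9s)v^4>0 .
\end{align*}
Both brackets depend only on $s$, and Appendix~\ref{app:polynomials} shows that
they are positive for $0<s\le1/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exterior}]
Let $s=\psi(x)$ and $\ell=|1+1/\omega(x)|$. Since $\psi=1$ on $S$, the point $x$
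is not adjacent to $o$. Divide \eqref{eq:step} by $\omega(x)$ and note that
$|z/\omega(x)|=\sqrt s$. For a suitable $\theta$, this gives
\[
 W(x)=4-\sum_{\varepsilon^4=1}
 A\bigl(|\ell+2\sqrt s\,e^{i\theta}\varepsilon|^2\bigr).
\]
If $s=0$, then $1/\omega(x)$ is purely imaginary and $\ell>1$. Hence
$W(x)=4-4A(\ell^2)>0$.

If $s>0$, we use
\[
 \ell\ge1+\re\frac1{\omega(x)}=1+s\ge2\sqrt s .
\]
The function $t\mapsto|t+2\sqrt s\,e^{i\theta}\varepsilon|^2$ is increasing for
$t\ge2\sqrt s$, and $A$ is decreasing. Replacing $\ell$ by $1+s$ can therefore
only increase each of the four summands. Lemma~\ref{lem:four} now gives
$W(x)>s$.
\end{proof}

\section{The weight near the identity}\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The condition $\psi>1/8$ is equivalent to $(|z|^2-4)^2+\tau^2<16$. It forces
$|z|^2\in\{1,2,4,5\}$ and $|\tau|<4$. In view of \eqref{eq:lattice},
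\[
 \omega(x)\in\{1,\ 2+2i,\ 2-2i,\ 4,\ 5\}.
\]
If $\omega(x)=1$, then by \eqref{eq:step} the neighbors other than $o$ have
$N^4=8,8,16$. Their three factors are less than $1$, so $W(x)>1=\psi(x)$.

Table~\ref{tab:local} lists the other cases. The values of $N(y)^4$ come from
\eqref{eq:step} and do not depend on the choice of $z$ with the given modulus.
Rounding each factor upward, we obtain for the three rows
\begin{align*}
 1.276+0.853+0.816+0.793&=3.738<4-\tfrac14,\\
 1.284+0.832+0.832+0.793&=3.741<4-\tfrac14,\\
 1.227+0.942+0.814+0.800&=3.783<4-\tfrac15 .
\end{align*}
Thus $W(x)>\psi(x)$ in every case.
\end{proof}

\begin{table}[ht]
\centering
\caption{The factors at the remaining points.}\label{tab:local}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccc}
\toprule
$\omega(x)$&$\psi(x)$&$N(x)^4$&$N(y)^4$&$a_{xy}$\\
\midrule
$2\pm2i$&$\frac14$&$8$&$1,\ 17,\ 25,\ 41$&
 $\frac{583}{457},\ \frac{2599}{3049},\ \frac{4951}{6073},\
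 \frac{12343}{15577}$\\
$4$&$\frac14$&$16$&$1,\ 41,\ 41,\ 81$&
 $\frac{2311}{1801},\ \frac{14071}{16921},\ \frac{14071}{16921},\
 \frac{48231}{60841}$\\
$5$&$\frac15$&$25$&$8,\ 32,\ 80,\ 104$&
 $\frac{6073}{4951},\ \frac{12793}{13591},\ \frac{2017}{2479},\
 \frac{81337}{101719}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Higher Heisenberg groups}\label{sec:higher}

\subsection{Failure of the continuum constant}\label{sec:failure}

Let $n\ge4$ and $\sigma\in S$. Take $u(\sigma)=1$, $u(\sigma^2)=t$, and $u=0$
elsewhere. Then
\[
 \E(u)-n^2\HH(u)=4n-n^2-2t+O(t^2),
\]
which is negative for small $t>0$.

For $n=3$, let $u$ take the values in Table~\ref{tab:test} and vanish
elsewhere. The second column lists $(|z_1|^2,|z_2|^2,|z_3|^2;\tau)$, up to a
permutation of the first three entries.

\begin{table}[ht]
\centering
\caption{A test function on $\Gamma_3$.}\label{tab:test}
\begin{tabular}{clrcr}
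\toprule
set&types&size&lower bound for $\psi$&$u$\\
\midrule
$T_1$&$(1,0,0;0)$&$12$&$1$&$16$\\
$T_2$&$(1,1,0;0)$&$48$&$1/2$&$6$\\
$T_3$&$(1,1,1;0)$&$64$&$1/3$&$2$\\
$T_4$&$(2,0,0;\pm2),\ (4,0,0;0)$&$36$&$1/4$&$2$\\
$T_5$&$(2,1,0;\pm2),\ (4,1,0;0)$&$288$&$1/5$&$1$\\
\bottomrule
\end{tabular}
\end{table}

By \eqref{eq:step}, each point of $T_2$ has two neighbors in $T_1$, and each
point of $T_3$ has three in $T_2$. Each point of $T_4$ has one neighbor in
$T_1$, and each point of $T_5$ has one in $T_2$ and one in $T_4$. Summing over
undirected edges gives
\[
 \sum_{\{x,y\}}u(x)u(y)\ge96\cdot96+192\cdot12+36\cdot32+288\cdot8=14976 .
\]
On the other hand,
\[
 \sum_x(12-9\psi(x))u(x)^2\le9216+12960+2304+1404+2938=28822 .
\]
Hence $\E(u)-9\HH(u)\le28822-2\cdot14976<0$.

\subsection{The shifted weight}\label{sec:shift}

Let $n\ge1$, and put
\[
 m=n+16,\qquad R(x)=|\omega(x)+m|^2,\qquad
 r=\frac n4,\qquad b=\frac{r(r+1)}2=\frac{n(n+4)}{32}.
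\]
For $x\sim y$, define
\[
 t_{xy}=\frac{R(y)}{R(x)}-1,\qquad a_{xy}=1-rt_{xy}+bt_{xy}^2 .
\]
These factors are positive because $r^2<4b$. With
$v=t_{xy}+t_{yx}=-t_{xy}t_{yx}$, we have
\[
 a_{xy}a_{yx}=1+(2b-r-r^2)v+b(1+r+b)v^2\ge1,
\]
since the linear term vanishes. By Lemma~\ref{lem:edge}, inequality
\eqref{eq:shifted} will follow once we show that
$W_n(x)=\sum_{y\sim x}(rt_{xy}-bt_{xy}^2)$ is at least $n^2|z|^2/R(x)$.

Fix $x$, and write $R=R(x)$, $\rho=|z|^2$ and $\lambda=2(\rho+m)+1$. Then
$|\omega+m+1|^2=R+\lambda$, and \eqref{eq:step} gives
\[
 Rt_{xy}=\lambda+4|z_j|^2+4\re\bigl((\bar\omega+m+1)\bar z_j\varepsilon\bigr).
\]
Summing over $\varepsilon$ and $j$, we obtain
$R\sum_yt_{xy}=4n\lambda+16\rho$ and
\begin{align*}
 R^2\sum_yt_{xy}^2
 &=4\sum_j(\lambda+4|z_j|^2)^2+32\rho(R+\lambda)\\
 &\le32\rho R+4\bigl(n\lambda^2+16\lambda\rho+16\rho^2\bigr).
\end{align*}
Since $R\ge(\rho+m)^2$ and $m\ge5$, we have $\lambda^2\le5R$,
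$\lambda\rho\le2R$ and $\rho^2\le R$. Therefore
\begin{align*}
 RW_n(x)&\ge n^2\lambda+4n\rho-n(n+4)\rho-\frac{n(n+4)(5n+48)}8\\
 &=n^2\rho+\frac n8\bigl(11n^2+196n-192\bigr)>n^2\rho .
\end{align*}

\section{Groups of polynomial growth}\label{sec:general}

We use the notation of Section~\ref{sec:setup}. Homogeneity always refers to
the dilations $\delta_r$.

\subsection{Harmonic maps and scaling}

The finite graph on $Y$ with edges $(y,y\sigma)$ is connected. Hence, for a
function $f$ from $Y$ to a real vector space, the equation
\begin{equation}\label{eq:poisson}
 \sum_{\sigma\in S}\bigl(\beta(y\sigma)-\beta(y)\bigr)=f(y),\qquad y\in Y,
\end{equation}
has a solution $\beta$ whenever $\sum_yf(y)=0$. Inversion in $G$ is
$g\mapsto-g$. The increments of any equivariant map therefore satisfy
$\xi(y\sigma,\sigma^{-1})=-\xi(y,\sigma)$, and so
\begin{equation}\label{eq:mean-zero}
 \sum_{y,\sigma}\xi(y,\sigma)=0 .
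\end{equation}
The following lemma is standard; see \cite{KS,Ishiwata}.

\begin{lemma}\label{lem:harmonic}
A harmonic map $\Phi$ exists. For any such map there is a basis $(v_j)$ of
$V_1$ with $\LL=\sum_jX_{v_j}^2$ and $|\nabla f|^2=\sum_j|X_{v_j}f|^2$.
\end{lemma}

\begin{proof}
Define an equivariant map $\Phi^0$ by choosing its values on coset
representatives, and let $\xi^0$ be its increments. By \eqref{eq:mean-zero}, we
can solve \eqref{eq:poisson} with $f(y)=-\sum_\sigma\xi_1^0(y,\sigma)$ and
$\beta:Y\to V_1$. The projection $G\to V_1$ is a homomorphism, so
$\Phi(x)=\Phi^0(x)\beta([x])$ satisfies \eqref{eq:harmonic}.

Following a path from $o$ to $\gamma\in\Gamma_0$ expresses the $V_1$-component
of $\gamma$ as a sum of vectors $\xi_1(y,\sigma)$. Since $\Gamma_0$ is
cocompact, these vectors span $V_1$. The tensor
$(2|Y|)^{-1}\sum\xi_1\otimes\xi_1$ is thus positive definite and equals
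$\sum_jv_j\otimes v_j$ for some basis $(v_j)$.
\end{proof}

Give the coordinates on $V_k$ degree $k$. By the Baker--Campbell--Hausdorff
formula, the $V_l$-component of $g\xi-g$ is a polynomial in $(g,\xi)$ of degree
at most $l$, and each of its monomials contains a coordinate of $\xi$. Its part
of degree exactly $l$ is the $V_l$-component of $g*\xi-g$. We draw three
consequences.

First, if $r\ge1$, and if $\delta_{1/r}g$ and $\xi$ range over bounded sets,
then
\begin{equation}\label{eq:scaling}
 \delta_{1/r}(g\xi)=\delta_{1/r}g+O(1/r).
\end{equation}
For large $g$, take $r=N(g)$ and use the smoothness of $N$ near $\{N=1\}$. This
shows that, uniformly for $g\in G$ and bounded $\xi$,
\begin{equation}\label{eq:N-lipschitz}
 N(g\xi)=N(g)+O(1).
\end{equation}

Second, let $\widetilde X_vf(g)=\frac{\mathrm d}{\mathrm dt}f(g\cdot tv)|_{t=0}$
be the left-invariant fields of $G$ itself. Let $\mathcal S_b$ be the space of
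finite sums of smooth homogeneous functions on $\g\setminus\{0\}$ of degrees at
most $-b$. Its elements are $O(N^{-b})$ at infinity. For $v\in V_k$,
\begin{equation}\label{eq:symbols}
 X_v\mathcal S_b\subset\mathcal S_{b+k},\qquad
 (\widetilde X_v-X_v)\mathcal S_b\subset\mathcal S_{b+k+1}.
\end{equation}
Indeed, a derivative in a direction of $V_l$ has a coefficient of degree $l-k$
in $X_v$, and a coefficient of smaller degree in $\widetilde X_v-X_v$.

Third, for every nonempty bounded open set $U\subset\g$ and all large $r$,
\begin{equation}\label{eq:count}
 c_Ur^Q\le\#\{x\in\Gamma:\Phi(x)\in\delta_rU\}\le C_Ur^Q ,
\end{equation}
with $c_U,C_U>0$. It suffices to check this for $x$ in one coset of $\Gamma_0$.
There is then a bounded measurable set $T$ whose translates $\Phi(x)T$ tile $G$.
They all have the same Lebesgue measure, and $\delta_r$ multiplies this measure
by $r^Q$. Choose Euclidean balls $U'\Subset U\Subset U''$. By
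\eqref{eq:scaling}, for large $r$ the tiles with $\Phi(x)\in\delta_rU$ cover
$\delta_rU'$ and lie in $\delta_rU''$. This proves \eqref{eq:count}. In
particular, $N(x)\to\infty$ as $x$ leaves every finite set.

\subsection{A strict continuum supersolution}

The equation $\LL N^{2-Q}=0$ and the chain rule give
$-\LL N^{-b}=b(2\alpha-b)\psi N^{-b}$ on $\g\setminus\{0\}$ for every real $b$.
Equivalently,
\begin{equation}\label{eq:powers}
 (\LL+\alpha^2\psi)N^{-b}=(b-\alpha)^2\psi N^{-b}.
\end{equation}
The right side vanishes wherever $\psi$ does. The next lemma removes this
degeneracy.

\begin{lemma}\label{lem:strict}
Let $b=\alpha+\kappa$. There is a smooth function $\phi$ on $\g\setminus\{0\}$,
homogeneous of degree $-b$, such that
\[
 (\LL+\alpha^2\psi)\phi\ge N^{-b-2}.
\]
\end{lemma}

\begin{proof}
Since $0<\kappa<\alpha$, we have $2<b+2<Q$. Define
\[
 f(g)=c_0\int_\g N(p^{-1}*g)^{2-Q}\,N(p)^{-b-2}\dd p .
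\]
The integral of $N(p^{-1}*g)^{2-Q}$ over $g$ in a fixed bounded set is
$O\bigl((1+N(p))^{2-Q}\bigr)$. The product of this bound with $N(p)^{-b-2}$ is
integrable at $0$ because $b+2<Q$, and at infinity because $b>0$. Thus $f$ is
locally integrable. By Fubini's theorem and the left invariance of $\LL$, it
solves $-\LL f=N^{-b-2}$ in the sense of distributions. By hypoellipticity, we
may take it to be smooth away from $0$. A change of variables shows that it is
homogeneous of degree $-b$, so $f\le C_1N^{-b}$ for some $C_1$.

Put $\phi=\alpha^2\kappa^{-2}C_1N^{-b}-f$. By \eqref{eq:powers},
\[
 (\LL+\alpha^2\psi)\phi=N^{-b-2}+\alpha^2\psi\,(C_1N^{-b}-f)\ge N^{-b-2}.
 \qedhere
\]
\end{proof}

\subsection{Transfer to the graph}

\begin{lemma}\label{lem:transfer}
For every real $H\in\mathcal S_\alpha$ there is $\widetilde h:\Gamma\to\R$ such
that, at infinity,
\begin{align*}
 \widetilde h(x)&=H(\Phi(x))+O\bigl(N(x)^{-\alpha-2}\bigr),\\
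 \Delta\widetilde h(x)&=(\LL H)(\Phi(x))+O\bigl(N(x)^{-\alpha-3}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
Fix $\xi\in\g$. The $j$th derivative of $t\mapsto H(g\cdot t\xi)$ is
$(\widetilde X_\xi^jH)(g\cdot t\xi)$, and
$\widetilde X_\xi^3H\in\mathcal S_{\alpha+3}$. Taylor's formula, together with
\eqref{eq:N-lipschitz} and \eqref{eq:symbols}, gives for large $g$
\[
 H(g\xi)-H(g)
 =\Bigl(\widetilde X_{\xi_1}+X_{\xi_2}+\tfrac12X_{\xi_1}^2\Bigr)H(g)
 +O\bigl(N(g)^{-\alpha-3}\bigr).
\]
Apply this with $g=\Phi(x)$ and the finitely many increments
$\xi([x],\sigma)$, and sum over $\sigma$. The field $\widetilde X_v$ is linear
in $v$, so the terms $\widetilde X_{\xi_1}H$ cancel by \eqref{eq:harmonic}. We
obtain
\begin{equation}\label{eq:first-transfer}
 \Delta(H\circ\Phi)(x)=(\LL_{[x]}H)(\Phi(x))+O\bigl(N(x)^{-\alpha-3}\bigr),
\end{equation}
where
\[
 \LL_y=\sum_{\sigma\in S}
 \Bigl(X_{\xi_2(y,\sigma)}+\tfrac12X_{\xi_1(y,\sigma)}^2\Bigr).
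\]
By \eqref{eq:mean-zero} and \eqref{eq:sublaplacian}, the average of $\LL_y$
over $Y$ is $\LL$. Solving \eqref{eq:poisson} in the linear span of the $\LL_y$
yields operators $\mathcal B_y$ such that
\[
 \sum_{\sigma\in S}(\mathcal B_{y\sigma}-\mathcal B_y)=\LL-\LL_y .
\]
Each $\mathcal B_yH$ belongs to $\mathcal S_{\alpha+2}$. Its values at
$\Phi(x)$ and $\Phi(x\sigma)$ therefore differ by $O(N(x)^{-\alpha-3})$. It
follows that the function $k(x)=(\mathcal B_{[x]}H)(\Phi(x))$ satisfies
\[
 \Delta k(x)=\bigl((\LL-\LL_{[x]})H\bigr)(\Phi(x))
 +O\bigl(N(x)^{-\alpha-3}\bigr).
\]
Adding \eqref{eq:first-transfer} shows that $\widetilde h=H\circ\Phi+k$ has the
required properties. At the finitely many points with $\Phi(x)=0$, we define
$\widetilde h$ arbitrarily.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $H=N^{-\alpha}-\phi$, with $\phi$ from Lemma~\ref{lem:strict}. By that
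lemma, \eqref{eq:powers}, and homogeneity,
\[
 N^{-\alpha-2-\kappa}\le-\LL H-\alpha^2\psi H\le C_2N^{-\alpha-2-\kappa}.
\]
Take $\widetilde h$ from Lemma~\ref{lem:transfer}. Then
$N^\alpha\widetilde h\to1$ at infinity, and after changing finitely many values
we may assume that $\widetilde h>0$ everywhere. Since $\psi=O(N^{-2})$,
\[
 -\Delta\widetilde h-\alpha^2\psi\widetilde h
 =(-\LL H-\alpha^2\psi H)\circ\Phi+O(N^{-\alpha-3}).
\]
The error is of lower order because $\kappa<1$. Hence
$-\Delta\widetilde h/\widetilde h$ satisfies \eqref{eq:two-sided} outside a
nonempty finite set $F_0$. In particular, $\Delta\widetilde h<0$ there.

Put $\mu=\min_{F_0}\widetilde h$ and $h=\min\{\widetilde h,\mu\}$. If
$h(x)=\mu$, then $h$ has a maximum at $x$, so $\Delta h(x)\le0$. If $h(x)<\mu$,
then $x\notin F_0$ and $\Delta h(x)\le\Delta\widetilde h(x)<0$. Thus $w\ge0$.
Finally, $\widetilde h$ tends to zero at infinity, so $h=\widetilde h$ outside
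a finite set. This gives \eqref{eq:two-sided} for $w$.
\end{proof}

\section{Proof of optimality}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By \eqref{eq:gsr}, $w$ is a Hardy weight. Let $\chi:[0,\infty)\to[0,1]$ be
Lipschitz and supported in $[0,4]$. For $L\ge1$, set
\[
 \eta_L(x)=\chi\!\left(\frac{\log(1+N(x))}{L}\right),\qquad u_L=h\eta_L .
\]
For $x\sim y$, estimate \eqref{eq:N-lipschitz} gives
\[
 h(x)h(y)\le C(1+N(x))^{2-Q},\qquad
 |\eta_L(x)-\eta_L(y)|\le\frac{C}{L(1+N(x))}.
\]
We insert these bounds in \eqref{eq:gsr} and sum over dyadic shells, using
\eqref{eq:count}. The result is
\begin{equation}\label{eq:null}
 0\le\E(u_L)-\sum_xw(x)u_L(x)^2
 \le\frac{C}{L^2}\sum_{N(x)\le e^{4L}}(1+N(x))^{-Q}\le\frac{C'}L .
\end{equation}

First choose $\chi$ with $\chi(0)=1$, so that $u_L\to h$ pointwise. If
$w'\ge w$ is a Hardy weight, then \eqref{eq:null} gives
$(w'(x)-w(x))u_L(x)^2\le C'/L$ for each $x$. Hence $w'=w$.

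The function $\psi$ is not identically zero. Otherwise $N$ would be annihilated
by the fields $X_{v_j}$ and their brackets, and so would be locally constant
on $\g\setminus\{0\}$. By homogeneity, $\psi$ has a positive lower bound on
some Euclidean ball $U\subset\{1<N<2\}$. The lower bound in \eqref{eq:count}
then gives
\begin{equation}\label{eq:shell}
 \sum_{r<N(x)<2r}\psi(x)h(x)^2\ge c\,r^Q\,r^{-2}\,r^{2-Q}=c
\end{equation}
for all large $r$. With \eqref{eq:two-sided}, this shows that
$\sum wh^2=\infty$. Thus $w$ is optimal.

Now choose $\chi$ supported in $[1,4]$ and equal to $1$ on $[2,3]$. The
supports of the $u_L$ leave every finite set, and \eqref{eq:shell} shows that
$\HH(u_L)\to\infty$. Outside $F$ we have
$|w-\alpha^2\psi|h^2\le CN^{-Q-\kappa}$, which is summable by
\eqref{eq:count}. Hence \eqref{eq:null} yields
\[
 \E(u_L)=\alpha^2\HH(u_L)+O(1),
\]
and $\E(u_L)/\HH(u_L)\to\alpha^2$.
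\end{proof}

\section{Proof of the main results}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:edge} with $\Omega=\Gamma_1\setminus\{o\}$ and the factors
\eqref{eq:field}. It gives $\E(u)\ge\sum_{x\ne o}W(x)|u(x)|^2$. By
Propositions~\ref{prop:exterior} and~\ref{prop:local}, $W>\psi$ at every
$x\ne o$, and \eqref{eq:main} follows. Proposition~\ref{prop:sharp}, with
$Q=4$, gives $\Lambda_1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The test functions in Section~\ref{sec:failure} vanish at $o$, so
$\Lambda_n<n^2$ for $n\ge3$. Inequality \eqref{eq:shifted} was proved in
Section~\ref{sec:shift}. Its weight is $\psi$ multiplied by
$|\omega|^2/|\omega+n+16|^2$, and this factor tends to $1$ at infinity. The
functions $u_L$ of Proposition~\ref{prop:sharp}, with $\alpha=n$, therefore show
that $n^2$ is sharp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
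The weight of Proposition~\ref{prop:super} satisfies \eqref{eq:two-sided} and
is optimal by Proposition~\ref{prop:sharp}. Since it is nonnegative on $F$,
inequality \eqref{eq:intro-general} follows. For large $L$, the functions $u_L$
vanish on any given finite set and exclude any given larger constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kneser}]
Multiplication by $q$ is compact, so the negative spectrum of $-\Delta-q$ is
discrete. In the first case, \eqref{eq:intro-general} shows that the quadratic
form is nonnegative on the functions in $\ell^2(\Gamma)$ that vanish on a
certain finite set. This subspace has finite codimension. In the second case,
the form is negative on $u_L$ for all large $L$. Infinitely many of these
functions can be chosen with supports at mutual distance at least two, and the
form is negative definite on their span. Both conclusions follow from the
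min--max principle.
\end{proof}

\begin{remark}[Further problems]
Theorems~\ref{thm:main} and~\ref{thm:higher} decide whether $\Lambda_n=n^2$ for
every $n$ except $n=2$. On $\Gamma_2$ we have proved the inequality with
constant $4$ outside a finite set, and globally with a shifted weight, but we
do not know whether $\Lambda_2=4$. We also leave open whether
\eqref{eq:main} holds without the condition $u(o)=0$.
\end{remark}

\appendix

\section{The polynomial inequalities}\label{app:polynomials}

Let $0<s\le1/8$. With the notation \eqref{eq:PEKD}, we prove
\begin{equation}\label{eq:two-polynomials}
 (8-9s)D>128P,\qquad (8-9s)(K-E^2)>64(P+2E).
\end{equation}
Expansion gives
\begin{align*}
 M^2&=1+12s+38s^2+12s^3+s^4,\\
 P&=16+180s+486s^2+180s^3+9s^4,\\
 E&=2+36s+198s^2+36s^3+9s^4 .
\end{align*}
All coefficients of $D=E^2+252M^2$ are positive. Discarding the terms of degree
greater than three, we find
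\[
 D\ge256+3168s+11664s^2+17424s^3 .
\]
Therefore
\[
 (8-9s)D-128P\ge s^2\bigl(2592+11376s-157968s^2\bigr)>0,
\]
because $157968/64<2592$. This is the first inequality in
\eqref{eq:two-polynomials}.

For the second, we have
\begin{align*}
 6M-E&=4-192s^2-36s^3-9s^4>0,\\
 23M^2-(P+2E)&=3+24s-8s^2+24s^3-4s^4>0 .
\end{align*}
Since $E>0$, the first line gives $K-E^2>216M^2$. As $8-9s\ge55/8$, it follows
that
\[
 (8-9s)(K-E^2)>1485M^2>64\cdot23M^2>64(P+2E).
\]

\end{document}
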